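\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Optimal strategies and second order regularity\\ for quantile hedging in incomplete markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
In an incomplete Brownian market, we look for the least capital that covers a claim with probability $p$. We prove that an optimal strategy exists when the hedgeable volatility of the claim at maturity differs from the risk premium. If this holds uniformly and the claim carries non-degenerate unhedgeable risk, the second derivative of the price in $p$ is locally bounded above and away from zero. The optimal strategy is then unique, and the Neyman--Pearson likelihood ratio has an atom of explicit mass at the threshold. In factor models, the price solves its fully non-linear equation with locally bounded second derivatives. It is smooth when the risk premium is not spanned by the factors.
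\end{abstract}

\section{Introduction}

We consider the smallest initial wealth $v(p)$ from which a claim $g$ can be covered at maturity with probability $p$, in a market where some risks cannot be traded. We ask whether an optimal strategy exists, what it looks like, and whether the price is regular enough for its pricing equation to determine that strategy.

This is the \textsl{quantile hedging} problem of F\"ollmer and Leukert \cite{FL}, see also Kulldorff \cite{Ku}. In a complete market the Neyman--Pearson lemma solves it. In an incomplete one, \cite{FL} solves a relaxation, in which the probability of success is replaced by an expected \textsl{success ratio}. The relaxed optimizer is a randomized test, described by duality in \cite{Cv,CK}. Leung, Song and Yang \cite{LSY} showed that it can be taken pure if an independent randomizer is available, or if the optimal likelihood ratio has no atom at the threshold. The latter condition bears on an unknown dual optimizer. Bichuch and Sturm \cite{BS} verified a condition of this kind, for a related problem, in particular models.

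In Markovian models, Bouchard, Elie and Touzi \cite{BET} characterized $v$ as a viscosity solution of a fully non-linear equation. Its control is unbounded, so that the operator is discontinuous where $\partial^2_{pp}v=0$. When the market is complete, a Fenchel transform in $p$ makes the equation linear, and Bouchard, Bouveret and Chassagneux \cite{BBC} built on this a backward algorithm for Bermudan claims; see \cite{BNP} for recent numerical analysis. When it is incomplete, the dual equation is non-linear too, and it may be degenerate. Regularity in such models is among the open problems listed by Zariphopoulou \cite{Za}, even for smooth utilities. Kramkov and S\^{\i}rbu \cite{KSi} obtain two derivatives when the relative risk aversion lies between two positive constants, whereas the success ratio is piecewise linear. In the related goal-reaching problem of \cite{LSWY}, smoothness and strict concavity are hypotheses of the verification theorem.

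We give three results. The first, Proposition \ref{p:exist}, shows that the original problem has a solution under a condition on the data at maturity. It covers standard options in stochastic volatility models. The second and main one, Theorem \ref{t:main}, is a regularizing effect: for claims with unhedgeable volatility, and with path-dependent coefficients,
\[
v'/C\le v''\le C(v')^3/v^2 .
\]
It also shows that the no-atom condition fails at every level $p$, although the optimal test is pure. With probability $v(p)/v'(p)$, the likelihood ratio is equal to the threshold and the optimal portfolio is equal to the claim. The third, Theorem \ref{t:pde}, deduces that the equation of \cite{BET} holds in the strong sense and stays away from its singular set. Under a rank condition the price is smooth and gives the optimal feedback.

The proof of the main estimate uses a symmetry. Under the minimal martingale measure, the dual problem is itself a success ratio problem, in which the traded and non-traded noises are exchanged. It is therefore enough to bound one second derivative from above. As in \cite{KSi}, such a bound is the value of a quadratic minimization over martingales. Here the weight in that minimization blows up at maturity, and losing a constant factor at each of the geometrically shrinking time scales would destroy the estimate. We construct an explicit super-solution whose two leading terms are propagated with summable errors, and conclude by backward induction on the scales.

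We treat a single exercise date. The curvature estimates do not cover vanilla calls and puts, and without the rank condition we do not prove that the second derivatives are continuous.

\medskip
\textbf{Notations:} $\Phi$ and $\phi$ are the standard normal distribution function and density, and $\Phi^{-1}:=+\infty$ on $[1,\infty)$. The function $I:=\phi\circ\Phi^{-1}$ is concave on $(0,1)$, and
\begin{equation}\label{e:I}
c\,z(1-z)\le I(z)\le C(1+|\Phi^{-1}(z)|)\,z(1-z).
\end{equation}
Positive constants $c,C$ may change from line to line. We write $\Ec$ for the stochastic exponential. A function is in $W^{1,2}_{\infty,\rm loc}$ if it is locally bounded together with its weak time derivative and its weak space derivatives up to order two.

\section{Problem formulation and main results}

\subsection{Financial market and hedging problem}

Let $\bar W=(\bar W^1,\bar W^2)$ be a Brownian motion in $\R^{n_1}\times\R^{n_2}$ under $\P$, with augmented filtration $(\Fc_t)_{t\le T}$. The risk premium $\lambda$ is a bounded, continuous, adapted process in $\R^{n_1}$. Set $W^1:=\bar W^1+\int_0^\cdot\lambda\,dt$, $W^2:=\bar W^2$ and
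\[
D:=\Ec\Big(\int_0^\cdot\lambda\cdot dW^1\Big),\qquad \Q:=D_T^{-1}\cdot\P .
\]
Then $W=(W^1,W^2)$ is a $\Q$-Brownian motion with the representation property. We write $\E$ for the expectation under $\Q$, and $\E_\theta,\Q_\theta$ for conditioning on $\Fc_\theta$. Vectors of $\R^{n_1+n_2}$ are split into two blocks in the same way as $W$.

The interest rate is zero and the risky assets span $W^1$. The wealth processes and the deflators are thus
\[
\Yc(y):=\Big\{Y=y+\int_0^\cdot\pi\cdot dW^1:\ Y\ge0\Big\},\qquad
\Zc(z):=\Big\{Z=z+\int_0^\cdot\nu\cdot dW^2:\ Z\ge0\Big\},
\]
with predictable, a.s.\ square integrable $\pi$ and $\nu$. Each product $YZ$ is a non-negative local martingale under $\Q$. For an $\Fc_T$-measurable claim $g\ge0$, the quantile hedging price is
\begin{equation}\label{e:v}
v(p):=\inf\{y\ge0:\ \P[Y_T\ge g]\ge p\text{ for some }Y\in\Yc(y)\}.
\end{equation}
An \textsl{optimal hedge} is a $Y\in\Yc(v(p))$ whose \textsl{success set} $\{Y_T\ge g\}$ has $\P$-probability at least $p$.

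\subsection{Equivalent formulation as a concave problem}

The relaxation of \cite{FL} and its dual are
\begin{equation}\label{e:uw}
u(y):=\sup_{Y\in\Yc(y)}\E\big[D_T\,(1\wedge Y_T/g)\big],\qquad
w(z):=\inf_{Z\in\Zc(z)}\E\big[(D_T-gZ_T)^+\big],
\end{equation}
where the ratio is $1$ on $\{g=0\}$. The non-negative variables dominated by some $Y_T$, $Y\in\Yc(y)$, form a convex set which is closed and bounded in probability \cite[Proposition 3.1]{KS}. The same holds for $\Zc(z)$. By Koml\'os' lemma, both extrema are attained.

\medskip\noindent
\textbf{Hypothesis (H$_0$).} There are an adapted process $(g_t)$ and an $\Fc_T$-measurable vector $\Gamma$ such that $\E|g-g_t|^2\le C(T-t)$ and, on $\{g>0\}$,
\[
\frac{g-g_t-\Gamma\cdot(W_T-W_t)}{\sqrt{T-t}}\to0\ \text{ in probability as }t\uparrow T,\qquad \Gamma^1\ne g\lambda_T\ \text{ a.s.}
\]

The next result is proved in the Appendix.

\begin{prop}\label{p:exist} Let {\rm(H$_0$)} hold.

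{\rm(a)} Every maximizer of $u(y)$ satisfies $Y_T\notin(0,g)$ a.s., and all maximizers have the same success set.

{\rm(b)} On $(\P[g=0],1)$, the function $v$ is the inverse of $u$ and is strictly convex. For each $p$ in this interval, the optimal hedges are the maximizers of $u(v(p))$. In particular they exist.
\end{prop}

\subsection{Curvature estimates and pricing equation}

\noindent
\textbf{Hypothesis (H).} We have $g=g_T$ for a positive process with $dg_t=g_t(\varsigma_t\,dt+\gamma_t\cdot dW_t)$, where $\varsigma,\gamma$ are bounded and $\gamma$ is continuous. There are $c_0\in(0,T]$, $C_0>0$ and $\kappa\in(0,1/4]$ such that
\begin{gather}
|\lambda-\gamma^1|\ge c_0\quad\text{and}\quad|\gamma^2|\ge c_0\quad\text{on }[T-c_0,T],\label{e:trans}\\
\E_\theta\big[|\lambda_{\theta'}-\lambda_\theta|^2+|\gamma_{\theta'}-\gamma_\theta|^2\big]\le C_0(T-\theta)^{2\kappa}\quad\text{for all stopping times }\theta\le\theta'\le T.\label{e:hold}
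\end{gather}

This implies (H$_0$), with $\Gamma=g\gamma_T$. We set $\xi_t:=D_t/g_t$ and $\xi:=\xi_T$. Our main result is the following.

\begin{theo}\label{t:main} Let {\rm(H)} hold.

{\rm(a)} We have $w(z)=\sup_{y\ge0}(u(y)-yz)$ for $z>0$. The functions $u$ and $w$ are $C^{1,1}_{\rm loc}$ on $(0,\infty)$, and a.e.
\begin{equation}\label{e:main}
0\le-y^2u''(y)\le C,\qquad 0\le z^2w''(z)\le C,
\end{equation}
where $C$ depends only on $c_0,C_0,\kappa$ and the bounds on $\lambda,\varsigma,\gamma$. The price $v$ is $C^{1,1}_{\rm loc}$ on $(0,1)$, with $0<v'/C\le v''\le C(v')^3/v^2$ a.e.

{\rm(b)} For $p\in(0,1)$ there is a unique optimal hedge $Y$, and a unique minimizer $Z$ of $w(1/v'(p))$. Both are positive on $[0,T)$, and
\begin{align*}
\P[Y_T=0,\ Z_T\ge\xi]&=1-p,\\
\P[Y_T=g,\ Z_T=\xi]&=v(p)/v'(p)>0,\\
\P[Y_T\ge g,\ Z_T=0]&=p-v(p)/v'(p)>0 .
\end{align*}
\end{theo}

The Fenchel transform of $v$ used in \cite{BBC,BET} is $q\mapsto qw(1/q)$. Note that the usual Neyman--Pearson region $\{Z_T<\xi\}$ carries no mass under the optimal deflator. The entire budget is spent on the threshold $\{Z_T=\xi\}$.

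\medskip
We now turn to factor models. Let $X$ take values in $\R^d$, with
\[
dX=\mu(X)\,dt+\sigma(X)\,d\bar W,\qquad\sigma=(\sigma_1,\sigma_2),\qquad\lambda_t=\lambda(X_t),\qquad g=G(X_T),
\]
and let $\Lc$ be its generator under $\P$. The functions $u,v,w$ now also depend on the initial data $(t,x)\in[0,T)\times\R^d$, and $\nabla$ is the gradient in $x$.

\begin{theo}\label{t:pde}
Let $G>0$, and let $\mu,\sigma,\lambda,\nabla\log G$ be smooth and bounded with all their derivatives. Assume that $\sigma\sigma^\top$ is uniformly positive definite, and that $|\lambda-\sigma_1^\top\nabla\log G|$ and $|\sigma_2^\top\nabla\log G|$ are bounded away from zero.

{\rm(a)} On $[0,T)\times\R^d\times(0,1)$, the price $v$ is in $W^{1,2}_{\infty,\rm loc}$, the derivatives $\partial_pv$ and $\partial^2_{pp}v$ are locally bounded away from zero, and a.e.
\begin{equation}\label{e:BET}
\sup_{\alpha}\Big\{-\partial_tv-\Lc v-\alpha\cdot\sigma^\top\nabla\partial_pv-\tfrac12|\alpha|^2\partial^2_{pp}v+\lambda\cdot(\sigma_1^\top\nabla v+\alpha^1\partial_pv)\Big\}=0,
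\end{equation}
the supremum being over the $\alpha\in\R^{n_1+n_2}$ such that $\sigma_2^\top\nabla v+\alpha^2\partial_pv=0$.

{\rm(b)} If moreover $\lambda(x)\notin\sigma_1(x)^\top\R^d$ for all $x$, then $u,v,w$ are $C^\infty$ for $t<T$, $y,z>0$ and $p\in(0,1)$. The optimal hedge is given by the feedback
\begin{equation}\label{e:feed}
\pi_t=-\frac{\lambda\,\partial_yu+\sigma_1^\top\nabla\partial_yu}{\partial^2_{yy}u}(t,X_t,Y_t).
\end{equation}
\end{theo}

\subsection{Examples of application}

\textbf{Options under stochastic volatility.} Let $n_1=1$ and $dA=A\Sigma\,dW^1$, where $A_0>0$ and $\Sigma$ is positive, bounded, continuous and adapted. The put $(k-A_T)^+$ satisfies (H$_0$) if $\lambda_T\ge0$. The call satisfies it if $A_T\Sigma_T\ne(A_T-k)\lambda_T$ a.s.\ on $\{A_T>k\}$.

\smallskip\noindent
\textbf{Non-traded liabilities.} Let $G(x)=e^{x_1}$ be a wage, price or commodity index, the other factors driving the volatilities and the risk premium. With coefficients as in Theorem \ref{t:pde}, part (a) applies when the non-traded volatility of the index stays away from $0$ and its traded volatility stays away from $\lambda$. The condition in (b) holds if $\sigma_1=0$. When there are more assets than factors, it only excludes a proper subspace of values of $\lambda(x)$.

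\smallskip\noindent
\textbf{Non-existence.} The last condition in (H$_0$) cannot be dropped. Take $\lambda=0$ and $g_t=\exp(W^2_t)$. For $t<T$, the map $y\mapsto\E_t[1\wedge y/g]$ is strictly concave and increasing. By Jensen's inequality given $W^2$, the only maximizer of $u(y)$ is $Y\equiv y$, and its probability of success is less than $u(y)$ when $y>0$. But $u(y)$ can be approached by success probabilities: wait until $t$ is close to $T$ and, if $y<(1+\eps)g_t$, bet so as to end in $\{0,(1+\eps)g_t\}$. Hence $v=u^{-1}$, and no $p\in(0,1)$ admits an optimal hedge.

\section{Proof of the curvature estimates}

Hypothesis (H) is in force in this section. The process $\xi$ has bounded relative drift and volatility $\eta:=(\lambda,0)-\gamma$. We set
\[
a:=|\eta^1|,\qquad b:=|\gamma^2|.
\]
Since $D=g\xi$ is a martingale of mean one,
\begin{equation}\label{e:sym}
u(y)=\sup_{Y\in\Yc(y)}\E[\xi(Y_T\wedge g)],\qquad 1-w(z)=\sup_{Z\in\Zc(z)}\E[g(Z_T\wedge\xi)].
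\end{equation}
We call \textsl{symmetry} the exchange of $(W^1,Y,g,\gamma,a)$ and $(W^2,Z,\xi,\eta,b)$. It exchanges $u$ and $1-w$. Below we only use that $g$ and $\xi$ have bounded relative drifts, bounded continuous volatilities satisfying \eqref{e:hold}, a martingale product, and $a\wedge b\ge c_0$ near $T$. These properties are symmetric. The estimates \eqref{e:main} therefore reduce to one statement.

\begin{prop}\label{p:key}
For $z>0$, $w(z)=\sup_{y\ge0}(u(y)-yz)$. Moreover $w+C\log$ is concave on $(0,\infty)$.
\end{prop}

We work on $[T-\tau_0,T]$. With $\rho:=10^{-4}$, we attach to a time to maturity $\tau\le\tau_0$ the quantities
\[
L:=\log(1/\tau),\qquad \delta:=\tau^{\kappa/4},\qquad \ell:=\sqrt{\kappa\rho L}/5,\qquad h:=e^{-\ell^2/(2m)} .
\]
Thus $h$ is a small power of $\tau$, and $\delta=h^{25m/(2\rho)}$. The integer $m\ge10$ is fixed in Step 4 of the proof of Lemma \ref{l:step}. Then $\tau_0\le c_0$ is taken small enough, which we use without further mention. The constants $c,C$ do not depend on $m$, $\tau_0$, or the parameter $\eps$ below.

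Given a stopping time $\theta$, the letters $\tau:=T-\theta,L,\delta,\ell,h,a,b$ stand for values at $\theta$. A prime denotes the value at a later stopping time $\theta'$. We set
\[
\Delta_s:=\sup_{\theta\le r\le s}\big(|\log(g_r/g_\theta)|+|\log(\xi_r/\xi_\theta)|\big).
\]
As the coefficients are bounded,
\begin{equation}\label{e:gauss}
\Q_\theta[\Delta_T\ge x\sqrt\tau]\le Ce^{-cx^2},\qquad x\ge0.
\end{equation}

\subsection{A regularized problem}

Fix $\eps\in(0,\tau_0)$ and set $S:=T-\eps$. In this subsection $a=a_S$ and $b=b_S$. Let $l:=\Phi^{-1}(1-\eps^{1/4})$, $H_a(z):=\Phi((1-z)/(a\sqrt\eps))$ and
\[
\chi(z):=(1-bl\sqrt\eps)H_a(z)+b\sqrt\eps\,\big(l-\Phi^{-1}(z)\big)^+,\qquad z>0 .
\]
This is a continuous decreasing bijection of $(0,\infty)$. Its graph is nearly symmetric, in the following sense. The proof is in the Appendix.

\begin{lem}\label{l:chi} If $y=\chi(z)$, then $yz\le C$ and
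\begin{equation}\label{e:chi}
y\ge(1-\eps^{1/4})H_a(z+\eps),\qquad y\le(1+2\eps^{1/4})H_a(z)\ \text{ if }z\ge1/2 .
\end{equation}
The same holds with $(z,y,b)$ in place of $(y,z,a)$ in \eqref{e:chi}.
\end{lem}

Let $V_\eps(z):=\int_z^\infty\chi$ and $U_\eps(y):=\inf_{z>0}(V_\eps(z)+yz)$. With $\hat Y_t:=Y_t/g_t$ and $\hat Z_t:=Z_t/\xi_t$, define
\[
u_\eps(y):=\sup_{Y\in\Yc(y)}\E[D_SU_\eps(\hat Y_S)],\qquad w_\eps(z):=\inf_{Z\in\Zc(z)}\E[D_SV_\eps(\hat Z_S)].
\]
The random utility $U_\eps$ is bounded, increasing, strictly concave and $C^1$, and it satisfies the Inada conditions. For such utilities with finite value functions, \cite[Theorem 2.3]{Mo} gives the following. The value functions are conjugate and $C^1$ and satisfy the Inada conditions. Optimizers exist, and at conjugate points the dual optimizer is the marginal utility of the primal one and saturates the budget constraint. By the closedness recalled after \eqref{e:uw}, the dual optimizer is dominated by the value at $S$ of a deflator, and the budget constraint forces equality. Thus, for $z_0>0$ and $y_0:=-w_\eps'(z_0)$, there are optimal $Y\in\Yc(y_0)$ and $Z\in\Zc(z_0)$ such that
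\begin{equation}\label{e:opt}
Y,Z>0\ \text{ and $YZ$ is a martingale on }[0,S],\qquad \hat Y_S=\chi(\hat Z_S).
\end{equation}
This pair is fixed until the end of the proof of Proposition \ref{p:key}.

The functions $V_\eps$ and $U_\eps$ are uniformly within $Cl\sqrt\eps$ of $(1-z)^+$ and $y\wedge1$. Also,
\begin{equation}\label{e:cont}
\sup_{y\ge0}|\xi_S(y\wedge g_S)-\xi(y\wedge g)|\le|\xi_S-\xi|g_S+\xi|g_S-g|,
\end{equation}
which has expectation $O(\sqrt\eps)$. Stopping wealth processes at $S$ gives $\limsup u_\eps\le u$, and dominated convergence for a fixed wealth process gives $\liminf u_\eps\ge u$. Likewise $w_\eps\to w$. The functions $u_\eps$ are monotone and uniformly bounded, and $u$ is continuous on $[0,\infty)$. Conjugacy therefore passes to the limit, which proves the first assertion of Proposition \ref{p:key}.

\subsection{The optimizers near maturity}

From now on $\theta$ takes values in $[T-\tau_0,S]$. We compare $(Y,Z)$ with the digital strategy of the complete market \cite{Ku,FL}. For an $\Fc_\theta$-measurable $n$ with $|n|\le L$, and $\theta\le s\le S$, set
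\begin{gather*}
\beta_s:=n\sqrt\tau+a^{-1}\eta^1_\theta\cdot(W^1_s-W^1_\theta),\qquad N_s:=\frac{\beta_s}{\sqrt{T-s}},\qquad \hat N_s:=\frac{1-\hat Z_s}{a_s\sqrt{T-s}},\\
Y^n_s:=(1-2\tau^{1/4})\,g_\theta\,\Phi(N_s),\qquad Z^n_s:=\xi_\theta(1-an\sqrt\tau)\,\Ec\Big(\int_\theta^\cdot\eta^2_\theta\cdot dW^2\Big)_s .
\end{gather*}
Here $\beta$ is a Brownian motion, and $Y^n$, $Z^n$ are non-negative integrals against $W^1$ and $W^2$. The products $YZ$ and $Y^nZ^n$ are martingales, while $YZ^n$ and $Y^nZ$ are super-martingales. Hence
\begin{equation}\label{e:sub}
(Y-Y^n)(Z-Z^n)\ \text{ is a sub-martingale on }[\theta,S].
\end{equation}

Let $r_s:=Z^n_s/\xi_s-1+a_s\beta_s$. We have
\[
\log(Z^n_s/\xi_s)=-a\beta_s-\int_\theta^s(\eta-\eta_\theta)\cdot dW+O(L^2\tau).
\]
We exponentiate, and apply \eqref{e:hold} to the integral and to $a_s-a$. With H\"older's inequality, this gives for every stopping time $\theta'\in[\theta,S]$
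\begin{equation}\label{e:r}
\E_\theta[|r_{\theta'}|^{3/2}]^{2/3}\le CL\tau^{1/2+\kappa}.
\end{equation}

\begin{lem}\label{l:graph}
We have $|\hat Y_\theta\wedge1-\Phi(\hat N_\theta)|\le2\delta$. On $\{|\hat N_\theta|\le L-1\}$ we also have $|\hat Y_\theta-\Phi(\hat N_\theta)|\le2\delta$.
\end{lem}

\begin{proof}
\textbf{1.} Write $(y,z):=(\hat Y_S,\hat Z_S)$, $(\tilde y,\tilde z):=(Y^n_S/g_S,Z^n_S/\xi_S)$, $H:=H_{a_S}$ and $z^\circ:=1-a_S\beta_S$. Then $\tilde z=z^\circ+r_S$ and $\tilde y=kH(z^\circ)$, with $k:=(1-2\tau^{1/4})g_\theta/g_S$. Outside an event of $\Q_\theta$-probability at most $Ce^{-c/\sqrt\tau}$, we have $1-3\tau^{1/4}\le k\le1-\tau^{1/4}$ and $\tilde z\ge1/2$. We claim that then
\begin{equation}\label{e:gap}
(y-\tilde y)(z-\tilde z)\le C\big(|r_S|+\eps+\tau^{1/4}(|\beta_S|+\sqrt\eps)\big).
\end{equation}
If $y<\tilde y$ and $z<\tilde z$, the first inequality in \eqref{e:chi} gives $z+\eps>z^\circ$, so the product is at most $|r_S|+\eps$. If $y>\tilde y$ and $z>\tilde z$, the second one gives $y\le2$, and also $y-\tilde y\le5\tau^{1/4}H(z)$ when $z>z^\circ$. The product is then at most $2|r_S|+5\tau^{1/4}H(z)(z-z^\circ)^+$. Since $H(z)(z-1)^+\le C\sqrt\eps$, this proves \eqref{e:gap}. On the exceptional event we bound the product by $yz+\tilde y\tilde z\le C+\tilde y\tilde z$.

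\textbf{2.} We multiply by $D_S/D_\theta$, which has bounded conditional moments, and use \eqref{e:sub} and \eqref{e:r}. After division by $a\sqrt\tau$,
\[
\big(\hat Y_\theta-(1-2\tau^{1/4})\Phi(n)\big)(n-\hat N_\theta)\le CL\tau^\kappa\le\delta^2 .
\]
It remains to take $n=\hat N_\theta\pm\delta$ if $|\hat N_\theta|\le L-1$, and $n=\pm(L-2)$ if $\pm\hat N_\theta>L-1$.
\end{proof}

We next follow the optimizers over one time scale, that is, up to
\[
\theta^+:=(T-\rho\tau)\wedge S .
\]

\begin{lem}\label{l:track}
Let $|n|\le\ell$ be such that $Z^n_\theta=Z_\theta$ or $Y^n_\theta=Y_\theta$. Let $\vartheta$ be the minimum of $\theta^+$ and of the first time $s\ge\theta$ at which one of the inequalities
\[
|\hat N_s-N_s|<h^m,\quad |a_s-a|+|b_s-b|<h^m,\quad \Delta_s<\tau^{1/4},\quad|\beta_s-\beta_\theta|<\ell\sqrt\tau
\]
fails. Then $\Q_\theta[\vartheta<\theta^+]\le Ch^m$. On $[\theta,\vartheta]$, we have $|\hat N-N|\le h^m$ and $|\hat Y-\Phi(N)|\le h^m$.
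\end{lem}

\begin{proof}
If $|x|\le2\ell/\sqrt\rho$ and $|\tilde x-x|\ge h^m$, then
\begin{equation}\label{e:Phi}
|\Phi(\tilde x)-\Phi(x)|\ge h^m\phi(3\ell/\sqrt\rho)\ge h^{10m/\rho}>3\delta .
\end{equation}
If $Z^n_\theta=Z_\theta$ then $\hat N_\theta=n$. If $Y^n_\theta=Y_\theta$ then $|\Phi(\hat N_\theta)-\Phi(n)|\le3\delta$ by Lemma \ref{l:graph}. In both cases the four inequalities hold at $\theta$. By continuity, $|\hat N-N|\le h^m$ and $|N|\le2\ell/\sqrt\rho\le L-2$ on $[\theta,\vartheta]$. Lemma \ref{l:graph} then gives $|\hat Y-\Phi(\hat N)|\le2\delta$ on this interval, and the last assertion follows.

Take $\theta'=\vartheta$ and $\Pi:=(\Phi(\hat N')-\Phi(N'))(\hat N'-N')\ge0$. The sub-martingale \eqref{e:sub} vanishes at $\theta$. Its value at $\theta'$ is
\[
D'\big(-a'\sqrt{\tau'}\,\Pi+O(\delta\sqrt\tau+|r'|)\big).
\]
Since $D'/D_\theta\in[1/2,2]$, \eqref{e:r} yields $\E_\theta[\Pi]\le C\delta$. If the first inequality fails at $\vartheta$, then $\Pi\ge h^{11m/\rho}$ by \eqref{e:Phi}. This has probability at most $C\delta h^{-11m/\rho}\le Ch^m$. The other three fail with probabilities at most $C\tau^{2\kappa}h^{-2m}$, $Ce^{-c/\sqrt\tau}$ and $Ce^{-\ell^2/2}$, by \eqref{e:hold}, \eqref{e:gauss} and the reflection principle.
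\end{proof}

These two proofs use only \eqref{e:opt} and Lemma \ref{l:chi}. The symmetric versions of Lemmas \ref{l:graph} and \ref{l:track} therefore hold for the same pair $(Y,Z)$.

\subsection{A super-solution for the curvature}

For $t\in[T-\tau_0,S]$, with $\tau,h,a,b$ evaluated at $t$, define $\Psi_t(z):=\Psi^{(1)}+\Psi^{(2)}+\Psi^{(3)}$ by
\begin{gather*}
\Psi^{(1)}:=\frac1{a\sqrt\tau}\,\phi\Big(\frac{1-z}{a\sqrt\tau}\Big),\qquad
\Psi^{(2)}:=\frac{b\sqrt\tau}{I(z)}\,\1_{\{z\le1-\tau^{1/4}\}},\\
\Psi^{(3)}:=h\sqrt\tau\Big(\frac1{z^2}+\frac1{(1-z)^2+\tau}\Big)\1_{\{t<S\}} .
\end{gather*}
The first two terms are the curvatures produced by the traded and the non-traded noise. The third one absorbs the errors. The function $\Psi_S$ is upper semi-continuous and dominates $V_\eps''$. By \eqref{e:I},
\begin{equation}\label{e:Psi}
z^2\Psi_t(z)\le C/\sqrt\tau\ \text{ for }z>0,\qquad \big((1-z)^2+\tau\big)\Psi_t(z)\le C\sqrt\tau\ \text{ for }z\ge1/2 .
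\end{equation}
When the argument is omitted, it is $\hat Z_t$.

Let $\Kc_\theta$ be the set of processes $K=1+\int_\theta^\cdot k\cdot dW^2$ on $[\theta,S]$ such that $0\le K\le C_KZ/Z_\theta$ for some constant $C_K$. The next lemma is the central step.

\begin{lem}\label{l:step}
For every $\theta$, there are a stopping time $\theta'\in[\theta,\theta^+]$ and $K\in\Kc_\theta$ such that $J:=(K')^2\,\dfrac{g'\xi_\theta}{g_\theta\xi'}$ satisfies
\begin{equation}\label{e:step}
\E_\theta[J\Psi']\le(1+h^{1/4})\Psi_\theta,\qquad \E_\theta[J\Psi'\1_{\{\theta'<\theta^+\}}]\le h^{1/4}\Psi_\theta .
\end{equation}
\end{lem}

\begin{proof}
There is nothing to prove on $\{\theta=S\}$. Otherwise set $z:=\hat Z_\theta$ and $z':=\hat Z_{\theta'}$, and let $\Psi^{(i)}$ denote values at $\theta$. We distinguish four $\Fc_\theta$-measurable cases. In each one we define $K$ up to $\theta'$, and continue it proportionally to $Z$. The bound $K\le C_KZ/Z_\theta$, with $C_K$ depending on $\eps$, can be read from the definitions. On $\{\theta'=\theta^+\}$, either $\tau'=\rho\tau$ or $\Psi^{(3)}_{\theta'}=0$.

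\smallskip
\textbf{1. The case $|\hat N_\theta|\le\ell$.} Apply Lemma \ref{l:track} with $n=\hat N_\theta$, and take $K=1$, $\theta'=\vartheta$. Then $J=1+O(\tau^{1/4})$, and $|1-\hat Z|\le C\ell\sqrt\tau$ up to $\theta'$, so that $\Psi^{(2)}_{\theta'}=0$. Since $\phi(N_s)/\sqrt{T-s}$ is a martingale,
\[
\E_\theta[J\Psi^{(1)}_{\theta'}]\le\Psi^{(1)}+Ch^m/\sqrt\tau,\qquad \E_\theta[J\Psi'\1_{\{\theta'<\theta^+\}}]\le Ch^m/\sqrt\tau .
\]
Both errors are less than $h\Psi^{(3)}$, because $\Psi^{(3)}\ge ch/(\ell^2\sqrt\tau)$.

It remains to treat $J\Psi^{(3)}_{\theta'}$, which is at most $Ch/\sqrt\tau$. If $n^2\le\log(1/h)$, this is at most $C\sqrt h\,\Psi^{(1)}$. If $n^2>\log(1/h)$, then $\theta'=\theta^+$ and $|\beta'|\ge|n|\sqrt\tau/2$ outside an event of probability $Ch^{1/8}$. In that case $|1-z'|\ge|1-z|/3$, while $(1-z)^2\ge\tau$, so that $J\Psi^{(3)}_{\theta'}\le20\sqrt\rho\,\Psi^{(3)}$. Hence
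\[
\E_\theta[J\Psi^{(3)}_{\theta'}]\le(20\sqrt\rho+C\ell^2h^{1/8})\Psi^{(3)}\le\Psi^{(3)}.
\]

\textbf{2. The case $h^2\le z\le1-h^2$.} Define $n$ by $(1-2\tau^{1/4})\Phi(n)=z$. Then $|n|\le\ell$ and $\phi(n)=(1+O(h))I(z)\ge ch^2$. We apply the symmetric version of Lemma \ref{l:track}. Now $\beta$ is driven by $W^2$, and $|\hat Z-\Phi(N)|\le h^m$ on $[\theta,\vartheta]$. Set
\[
M_s:=\phi(N_s)\sqrt{\frac{\tau}{T-s}},\qquad K:=\frac{M-h^3}{\phi(n)-h^3},
\]
and let $\theta'$ be the minimum of $\vartheta$ and of the first zero of $K$. Up to $\theta'$, $M$ is a bounded martingale, $K\le(1+Ch)M/\phi(n)$ and $\phi(N)\ge\sqrt\rho\,h^3$. It follows from \eqref{e:I} that, on $[\theta,\theta']$,
\[
N^2\le7\log(1/h),\qquad \Phi(N)(1-\Phi(N))\ge c\phi(N)/\ell\ge h^4 .
\]
As $m\ge10$ and $I$ is concave, $I(z')=(1+O(h))\phi(N')$ and $z'(1-z')\ge c\phi(N')/\ell$. Therefore
\begin{equation}\label{e:case2}
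J\Psi^{(1)}_{\theta'}\le\tau,\qquad
J\Psi^{(2)}_{\theta'}\le(1+Ch)\frac{b\sqrt\tau\,M'}{\phi(n)^2},\qquad
J\Psi^{(3)}_{\theta'}\le\frac{C\ell^2h\sqrt\tau}{\phi(n)^2}\1_{\{K'>0\}} .
\end{equation}
Since $\E_\theta[M']=\phi(n)$, the first two terms have total expectation at most $(1+Ch)\Psi^{(2)}$. The event $\{\theta'<\theta^+,K'>0\}$ has probability at most $Ch^m$, and $J\Psi'\le Ch^{-2}\Psi^{(2)}$. This gives the second bound in \eqref{e:step}, with $h$ in place of $h^{1/4}$.

If $n^2\le\log(1/h)$, the last term in \eqref{e:case2} is at most $C\ell^2\sqrt h\,\Psi^{(2)}$. If $n^2>\log(1/h)$, the event $\{\theta'=\theta^+<S\}$ forces $|\beta'|\le\sqrt{7\rho}\,|n|\sqrt\tau\le|n|\sqrt\tau/2$, so it has probability at most $Ch^{1/8}$. By \eqref{e:I}, $h\sqrt\tau/\phi(n)^2\le C\Psi^{(3)}$. The last term in \eqref{e:case2} thus contributes at most $C\ell^2h^{1/8}\Psi^{(3)}\le\Psi^{(3)}$ on that event.

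\smallskip
\textbf{3. The case $z<h^2$.} Take $K=Z/Z_\theta$. Stop at $\theta^+$, or earlier if $\hat Z=1/2$ or $\Delta=1$. Then
\[
J\Psi'\le e\,\frac{(z')^2\Psi'}{z^2}\le\frac{C\sqrt\tau\,z'+2eh\sqrt{\tau'}\,\1_{\{\theta'<S\}}}{z^2}.
\]
Since $Z$ is a super-martingale, $\E_\theta[z']\le eh^2$. With \eqref{e:gauss}, this also gives $\Q_\theta[\theta'<\theta^+]\le Ch^2$. As $\Psi^{(3)}\ge h\sqrt\tau/z^2$, the two expectations in \eqref{e:step} are at most $(Ch+2e\sqrt\rho)\Psi^{(3)}$ and $Ch\Psi^{(3)}$.

\smallskip
\textbf{4. The case $z>1-h^2$ and $|\hat N_\theta|>\ell$.} Set $\zeta:=1-z$, $\zeta':=1-z'$ and $\bar\zeta:=\max(\zeta,-1)$, so that $|\bar\zeta|\ge c\ell\sqrt\tau$. We make $K$ vanish before $Z$ comes close to $\xi_\theta$:
\[
Z^*:=\xi_\theta(1-\bar\zeta/2),\qquad K:=\frac{Z^*-Z}{Z^*-Z_\theta}.
\]
Stop at $\theta^+$, or earlier if $K=0$, $\hat Z=1/2$ or $\Delta=1$. With $\zeta^*:=1-Z^*/\xi'$,
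\[
K'=\frac{\xi'}{\xi_\theta}\,\frac{\zeta'-\zeta^*}{\zeta-\bar\zeta/2},\qquad |\zeta^*-\bar\zeta/2|\le\tfrac32(e^{\Delta'}-1).
\]
Let $\Lambda:=\{\Delta'\le|\bar\zeta|/10\}$. Outside $\Lambda$ we have $|\zeta^*|\le C\Delta'$, and \eqref{e:Psi} gives $J\Psi'\le C\sqrt\tau(1+(\Delta')^2/\tau)/\zeta^2$. By \eqref{e:gauss},
\begin{equation}\label{e:off}
\E_\theta[J\Psi'\1_{\Lambda^c}]\le Ce^{-c\ell^2}\sqrt\tau/\zeta^2 .
\end{equation}

On $\Lambda$ we have $\zeta^*/\bar\zeta\in[1/4,3/4]$. If moreover $K'>0$, then $\zeta'/\bar\zeta\ge1/4$, $J\le6(\zeta'/\zeta)^2$ and $(\zeta')^+\le h^2(1+K')$. Since $z'\ge1/2$, we get on $\Lambda\cap\{K'>0\}$
\begin{equation}\label{e:on}
\zeta^2J\Psi'\le C\sqrt\tau\big(e^{-c\ell^2}+(\zeta')^+\big)+12h\sqrt{\tau'}\,\1_{\{\theta'<S\}} .
\end{equation}
On this event, $\theta'<\theta^+$ implies $\zeta'=1/2$, and the last term is then absorbed by the first. We now fix $m$ so large that $e^{-c\ell^2}=h^{2cm}\le h^2$ in \eqref{e:off} and \eqref{e:on}. Since $\E_\theta[K']\le1$ and $\Psi^{(3)}\ge h\sqrt\tau/(2\zeta^2)$, the two expectations in \eqref{e:step} are at most $(Ch+24\sqrt\rho)\Psi^{(3)}$ and $Ch\Psi^{(3)}$.
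\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
\textbf{1.} For any stopping time $\theta\le S$, set
\[
R_\theta:=\operatorname*{ess\,inf}_{K\in\Kc_\theta}\E_\theta\big[K_S^2\,(g_S/\xi_S)\,\Psi_S\big].
\]
The choice $K=Z/Z_\theta$ and \eqref{e:Psi} give
\begin{equation}\label{e:apriori}
R_\theta\le C\eps^{-1/2}(g_\theta/\xi_\theta)\hat Z_\theta^{-2}.
\end{equation}
The classes $\Kc_\theta$ are stable under pasting on $\Fc_\theta$-events and under concatenation. Hence $R_\theta=R_{\tilde\theta}$ on $\{\theta=\tilde\theta\}$, and the infimum is the limit of a decreasing sequence dominated by \eqref{e:apriori}. It follows that
\begin{equation}\label{e:dpp}
R_\theta\le\E_\theta[K_{\theta'}^2R_{\theta'}]\qquad\text{for }K\in\Kc_\theta,\ \theta\le\theta'\le S .
\end{equation}

\textbf{2.} For $j\ge0$ let $s_j:=\min(\eps\rho^{-j},\tau_0)$, and let $e_j$ be the value of $h^{1/4}$ at $\tau=s_j$. Let $B_j$ be the least constant such that $R_\theta\le B_j(g_\theta/\xi_\theta)\Psi_\theta$ for all $\theta$ with values in $[T-s_j,S]$. Then $B_0=1$, and $B_j<\infty$ by \eqref{e:apriori} and the definition of $\Psi^{(3)}$. For such $\theta$ and $j\ge1$, we have $\theta^+\ge T-s_{j-1}$. Lemma \ref{l:step} and \eqref{e:dpp} therefore give
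\[
B_j\le(1+e_j)B_{j-1}+e_jB_j .
\]
We iterate until $s_j=\tau_0$. Since $h$ is a positive power of $\tau$, the corresponding sum of the $e_j$ tends to $0$ with $\tau_0$, uniformly in $\eps$. Thus $B_j\le2$. Using \eqref{e:dpp} between $0$ and $t:=T-\tau_0$ with $K=Z/z_0$, we get
\[
R_0\le2z_0^{-2}\,\E[D_t\hat Z_t^2\Psi_t]\le C_1z_0^{-2},\qquad C_1:=C/\sqrt{\tau_0}.
\]

\textbf{3.} Let $K\in\Kc_0$. For small $s>0$, we have $Z\pm sK\in\Zc(z_0\pm s)$ and $sK\le Z/2$. As $V_\eps''\le\Psi_S$,
\[
\frac{w_\eps(z_0+s)+w_\eps(z_0-s)-2w_\eps(z_0)}{s^2}\le\E\Big[K_S^2\,\frac{g_S}{\xi_S}\,\sup\big\{\Psi_S(z):|z-\hat Z_S|\le sK_S/\xi_S\big\}\Big].
\]
By \eqref{e:Psi} the integrand is dominated by a multiple of $D_S$. We let $s\downarrow0$, use upper semi-continuity, and minimize over $K$. The upper symmetric second derivative of $w_\eps$ at $z_0$ is thus at most $C_1z_0^{-2}$, for every $z_0>0$. By Schwarz's criterion, the continuous function $w_\eps+C_1\log$ is concave. It remains to let $\eps\downarrow0$.
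\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\textbf{1.} We first show that, for $t<T$ and any wealth process $Y$ and deflator $Z$,
\begin{equation}\label{e:nosuper}
\Q_t[Y_T<g]>0\quad\text{and}\quad\Q_t[Z_T<\xi]>0\quad\text{a.s.}
\end{equation}
Let $s:=t\vee(T-c_0)$, and suppose that $Y_T\ge g$ on $A\in\Fc_t$. By Girsanov's theorem and Jensen's inequality, on $A$ and for every $k>0$,
\[
Y_t\ge\E_t\Big[g\,\Ec\Big(k\int_s^\cdot\gamma^2\cdot dW^2\Big)_T\Big]\ge g_t\exp\big(kc_0^2(T-s)-CT\big).
\]
Hence $A$ is null. The second claim is symmetric.

In particular $u<1$ and $w>0$, so that $u$ is strictly increasing and $w$ is strictly decreasing. Proposition \ref{p:key} and its symmetric version give \eqref{e:main}. As $u'$ and $-w'$ are inverse to each other, $(u')^2/C\le-u''\le C/y^2$. Since $v=u^{-1}$, this proves (a).

\textbf{2.} Let $y:=v(p)$ and $z:=u'(y)=1/v'(p)$, and let $Y,Z$ be optimal in \eqref{e:uw}. We have
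\[
\xi(Y_T\wedge g)\le g(\xi-Z_T)^++Y_TZ_T,\qquad\E[Y_TZ_T]\le yz,\qquad u(y)=w(z)+yz .
\]
Both inequalities are therefore equalities. The second says that $YZ$ is a martingale. The first says that $Z_T\ge\xi$ if $Y_T=0$, that $Z_T\le\xi$ if $Y_T=g$, and that $Z_T=0$ if $Y_T>g$.

By Proposition \ref{p:exist}(a), $Y_T\notin(0,g)$. The proof of that statement applies to the second problem in \eqref{e:sym}, because $\gamma^2_T\neq0$. Thus $Z_T\notin(0,\xi)$, and the set $\{Z_T\ge\xi\}$ is the same for all minimizers. The three events in (b) consequently form a partition. The first is the complement of the success set. The product $Y_TZ_T$ equals $D_T$ on the second and vanishes elsewhere, so the second has $\P$-probability $yz$. Finally $p>v(p)/v'(p)$, since $v$ is strictly convex and $v(0+)=0$.

\textbf{3.} On $\{Z_t=0\}$ we have $Z_T=0$, hence $Y_T\ge g$. By \eqref{e:nosuper}, $Z_t>0$ for $t<T$. Then $Y_t=\E_t[gZ_T\1_{\{Y_T\ge g\}}]/Z_t$ is determined by the success set, which is unique. Positivity of $Y$ and uniqueness of $Z$ follow by symmetry.
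\end{proof}

\section{Proof of the regularity in factor models}

We now prove Theorem \ref{t:pde}. Hypothesis (H) holds for all initial data, so \eqref{e:main} holds uniformly in $x$ and locally uniformly in $t<T$. Constants below have the same uniformity. Arguing as in \eqref{e:cont}, we see that $u$ and $w$ are Lipschitz in $x$ and $1/2$-H\"older in $t$, uniformly in their last variable. We use the standard dynamic programming principle, see e.g.\ \cite{ET}: for $t\le s<T$, with $X_t=x$ and $D_t=1$,
\begin{equation}\label{e:DPP}
u(t,x,y)=\sup_Y\E^\P[u(s,X_s,Y_s)],\qquad w(t,x,z)=\inf_Z\E^\P[w(s,X_s,Z_s/D_s)].
\end{equation}

\subsection{Estimates in the factor}

A change of measure turns a shift of $x$ into a perturbation of the last variable. This device is classical, see the quasiderivatives of \cite{Kr2}.

\begin{lem}\label{l:x} For $e\in\R^d$ and $j\in\R$ with $\varrho:=|e|+|j|\le1/2$,
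\begin{align*}
w(t,x+e,(1+j)z)+w(t,x-e,(1-j)z)-2w(t,x,z)&\le C\varrho^2,\\
u(t,x+e,(1+j)y)+u(t,x-e,(1-j)y)-2u(t,x,y)&\ge-C\varrho^2 .
\end{align*}
\end{lem}

\begin{proof}
Let $s:=(t+T)/2$, $f(r):=(s-r)/(s-t)$ and $\tilde\mu:=\mu-\sigma_1\lambda$. On $[t,s]$, let $E^\pm$ solve
\[
dE=\frac{\tilde\mu(X+fE)-\tilde\mu(X)}f\,dr+\frac{\sigma(X+fE)-\sigma(X)}f\,dW,\qquad E_t=\pm e .
\]
The coefficients vanish at $E=0$ and have bounded first and second derivatives in $E$. In every $L^q$, therefore, $\sup|E^\pm|=O(\varrho)$ and $\sup|E^++E^-|=O(\varrho^2)$. Let $\theta$ be the minimum of $s$ and of the first time at which $|E^+|\vee|E^-|=1$. Then $\Q[\theta<s]\le C\varrho^4$. Set
\[
k^\pm:=-\frac{\1_{[t,\theta]}}{s-t}\,\big(\sigma^\top(\sigma\sigma^\top)^{-1}\big)(X+fE^\pm)\,E^\pm,\qquad \Lambda^{\pm,i}:=\Ec\Big(-\int_t^\cdot k^{\pm,i}\cdot dW^i\Big).
\]
The process $W^\pm:=W+\int_t^\cdot k^\pm dr$ is a Brownian motion under $\Lambda^{\pm,1}_T\Lambda^{\pm,2}_T\cdot\Q$. It generates the same filtration as $W$, since up to $\theta$ the triple $(X,E^+,E^-)$ solves an equation with Lipschitz coefficients driven by $W^\pm$. Let $X^\pm$ and $D^\pm$ be the factor and the density built on $W^\pm$ from $x\pm e$. Then $X^\pm=X+fE^\pm$ up to $\theta$, so $X^\pm_s=X_s$ on $\{\theta=s\}$.

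Let $Z$ be a deflator starting from $z$. By It\^o's formula, $(1\pm j)Z/\Lambda^{\pm,2}$ is an integral against $W^{\pm,2}$. Since $0\le w\le1$, \eqref{e:DPP} gives
\[
w(t,x\pm e,(1\pm j)z)\le\E^\P[F(A^\pm,\bar A^\pm)]+C\varrho^2,
\]
where $F(A,\bar A):=e^Aw(s,X_s,e^{\bar A}Z_s/D_s)$ and
\[
A^\pm:=\log\Big(\frac{\Lambda^{\pm,1}\Lambda^{\pm,2}D^\pm}{D}\Big)_\theta,\qquad\bar A^\pm:=\log\Big(\frac{(1\pm j)D}{\Lambda^{\pm,2}D^\pm}\Big)_\theta .
\]
These variables have bounded exponential moments. In every $L^q$ they are $O(\varrho)$, while $A^++A^-$ and $\bar A^++\bar A^-$ are $O(\varrho^2)$. By \eqref{e:main} and the bound $|z\partial_zw|\le1$, the first and second derivatives of $F$ are bounded by $Ce^A$. Taylor's formula yields
\[
w(t,x+e,(1+j)z)+w(t,x-e,(1-j)z)\le2\E^\P[F(0,0)]+C\varrho^2,
\]
and we minimize over $Z$. For $u$, we argue in the same way with the wealth $(1\pm j)Y/\Lambda^{\pm,1}$ and $F(A,\bar A)=e^Au(s,X_s,e^{\bar A}Y_s)$.
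\end{proof}

\subsection{The pricing equation}

\begin{proof}[Proof of Theorem \ref{t:pde}]
\textbf{1.} By Lemma \ref{l:x}, $u$ is locally semi-convex in $(x,y)$ and $w$ is locally semi-concave in $(x,z)$. The case $j=0$ and the relations $u=\inf_z(w+yz)$, $w=\sup_y(u-yz)$ give the opposite bounds. Both functions are thus locally $C^{1,1}$ in space. The derivatives $\partial_yu$ and $-\partial_zw$ are positive, and jointly continuous by concavity and convexity. By \eqref{e:main} and conjugacy, $-\partial^2_{yy}u$ and $\partial^2_{zz}w$ are locally bounded away from zero.

Constant processes $Y,Z$ in \eqref{e:DPP} now give, locally, $u(t,\cdot)\ge u(s,\cdot)-C(s-t)$ and $w(t,\cdot)\le w(s,\cdot)+C(s-t)$. By conjugacy both functions are locally Lipschitz in time. Hence $u,w\in W^{1,2}_{\infty,\rm loc}$. The inverse $v$ of $u$ has the same regularity, and the stated lower bounds.

\textbf{2.} For constant vectors $\pi$ and $\nu$, set
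\begin{align*}
\mathcal A^\pi u&:=\partial_tu+\Lc u+\pi\cdot(\lambda\partial_yu+\sigma_1^\top\nabla\partial_yu)+\tfrac12|\pi|^2\partial^2_{yy}u,\\
\mathcal B^\nu w&:=\partial_tw+\Lc w+z(\sigma_2\nu-\sigma_1\lambda)\cdot\nabla\partial_zw+\tfrac12(|\lambda|^2+|\nu|^2)z^2\partial^2_{zz}w .
\end{align*}
In \eqref{e:DPP}, take $dY=\pi\cdot dW^1$, stopped at $0$, and $dZ=Z\nu\cdot dW^2$. At points of parabolic twice differentiability, hence a.e., this gives $\sup_\pi\mathcal A^\pi u\le0\le\inf_\nu\mathcal B^\nu w$.

For each $t$, the change of variables $z=\partial_yu$ is locally bi-Lipschitz, and a.e.
\[
\partial_tu=\partial_tw,\quad\nabla u=\nabla w,\quad\partial^2_{yy}u=\frac{-1}{\partial^2_{zz}w},\quad\nabla\partial_yu=\frac{-\nabla\partial_zw}{\partial^2_{zz}w},\quad\nabla^2u=\nabla^2w-\frac{(\nabla\partial_zw)^{\otimes2}}{\partial^2_{zz}w}.
\]
Substitution shows that the supremum and the infimum are equal. Therefore
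\begin{equation}\label{e:HJB}
\sup_\pi\mathcal A^\pi u=0=\inf_\nu\mathcal B^\nu w\qquad\text{a.e.}
\end{equation}
The vectors $\alpha=(\sigma_1^\top\nabla u+\pi\partial_yu,\ \sigma_2^\top\nabla u)$, $\pi\in\R^{n_1}$, are exactly those allowed in \eqref{e:BET}. Differentiating $u(t,x,v(t,x,p))=p$ shows that the expression in braces there equals $\partial_pv\,\mathcal A^\pi u$. This proves (a).

\textbf{3.} By Step 1, the minimizer $\nu=-\sigma_2^\top\nabla\partial_zw/(z\partial^2_{zz}w)$ in \eqref{e:HJB} is locally bounded. Locally, the infimum can thus be restricted to a compact set of $\nu$. The principal part of $\mathcal B^\nu$ is the quadratic form
\[
(q,q_0)\mapsto\tfrac12\big|\sigma^\top q+q_0z(-\lambda,\nu)\big|^2 .
\]
If it vanishes, the condition in (b) gives $q_0=0$, and then $q=0$. So $w$ is a strong solution, hence a viscosity solution, of a locally uniformly parabolic Bellman equation with smooth coefficients. By the Evans--Krylov theorem \cite{Kr,Wa}, $\partial_tw$ and the second space derivatives are locally H\"older continuous. Since $\partial^2_{zz}w>0$, the operator is smooth near the values of these derivatives, and Schauder estimates give $w\in C^\infty$. The same follows for $u$ and $v$. Time-homogeneity allows us to include $t=0$.

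The optimal hedge is positive on $[0,T)$ by Theorem \ref{t:main}(b). By \eqref{e:DPP} and optimality, $u(t,X_t,Y_t)$ is a $\P$-martingale. It\^o's formula shows that $\pi_t$ attains the supremum in \eqref{e:HJB}, which is \eqref{e:feed}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{p:exist}]
\textbf{1.} Let $Y$ be a maximizer, and suppose that $\Q[0<Y_T<g]>0$. We improve it by a bet placed just before maturity. Set $k:=D_T\big(g(\lambda_T,0)-\Gamma\big)/g^2$ on $\{g>0\}$ and $k:=0$ elsewhere. This is the terminal volatility of $D_T/g$, and its traded block $k^1$ does not vanish on $\{g>0\}$. The argument uses nothing else about the splitting of $W$.

Choose $\Fc_t$-measurable $k_t$ converging to $k$ in probability. For a large constant $M$, the events
\[
A_t:=\{2/M<Y_t<g_t-2/M,\ \ g_t+D_t+|k_t|<M\}
\]
satisfy $\liminf_{t\uparrow T}\E[\1_{A_t}|k^1_t|]>0$, by Fatou's lemma. Write $\tau:=T-t$ and
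\[
\tilde\xi:=\frac{D_T}{g\vee M^{-1}},\qquad\Xi_t:=\1_{A_t}\Big(\tilde\xi-\frac{D_t}{g_t}\Big),\qquad s_t:=\operatorname{sign}\big(k_t^1\cdot(W^1_T-W^1_t)\big).
\]
By (H$_0$), $\|\Xi_t\|_{L^2}\le C\sqrt\tau$, and $(\Xi_t-\1_{A_t}k_t\cdot(W_T-W_t))/\sqrt\tau$ tends to $0$ in probability, hence in $L^1$. Thus
\begin{equation}\label{e:gain}
\E[\1_{A_t}\tilde\xi s_t]=\E[\Xi_ts_t]=\sqrt{2\tau/\pi}\ \E[\1_{A_t}|k^1_t|]+o(\sqrt\tau).
\end{equation}

Modify $Y$ after $t$ on $A_t$ so that it ends at $Y_t+s_t/M$. This is again a wealth process. Let $\bar Y:=Y_T\wedge(M+1)$. On $A_t\cap\{|g-g_t|\le1/M\}$, the old reward in \eqref{e:uw} is at most $\tilde\xi\bar Y$, and the new one equals $\tilde\xi(Y_t+s_t/M)$. The event $\{|g-g_t|>1/M\}$ has probability $O(\tau)$, and $D_T\in L^4$. Optimality of $Y$ and the inequality $\E_t[\bar Y]\le Y_t$ therefore give
\[
M^{-1}\E[\1_{A_t}\tilde\xi s_t]\le\E[\1_{A_t}\tilde\xi(\bar Y-Y_t)]+C\tau^{3/4}\le\E\big[\Xi_t(\bar Y-\E_t[\bar Y])\big]+C\tau^{3/4}.
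\]
The right-hand side is $o(\sqrt\tau)$ by martingale convergence. This contradicts \eqref{e:gain}.

\textbf{2.} The success ratio of a maximizer is thus the indicator of its success set, and $u(y)=\max_{Y\in\Yc(y)}\P[Y_T\ge g]$. Let $Y^0,Y^1$ be maximizers for $y_0\le y_1$, and suppose that $u$ is affine on $[y_0,y_1]$. By concavity, their average is a maximizer for $(y_0+y_1)/2$, and its success ratio is the average of the two indicators. By Step 1, the two success sets coincide.

For $y_0=y_1$ this completes (a). For $y_0<y_1$ it gives $u(y_0)=u(y_1)$. Now $u$ is concave, continuous and non-decreasing, with $u(0)=\P[g=0]$ and $u(\infty)=1$. It is therefore strictly increasing and strictly concave on $\{u<1\}$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:chi}]
As $\chi$ decreases, $z\chi(z)\le\int_0^\infty\chi\le C$. We have $bl\sqrt\eps\le\eps^{1/4}$, which gives the first inequality in \eqref{e:chi}. For $z\ge1/2$, the second term of $\chi$ is at most $\eps^{1/4}\1_{\{z<1\}}\le2\eps^{1/4}H_a(z)$, which gives the second.

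We turn to the exchanged inequalities. If $z\le1-\eps^{1/4}$, then
\[
0\le1-b\sqrt\eps\,\Phi^{-1}(z)-y\le1-H_a(z)\le\eps,
\]
so that $H_b(y+\eps)\le z\le H_b(y)$. If $z>1-\eps^{1/4}$, the lower bound is immediate. In that case $y=(1-bl\sqrt\eps)H_a(z)$, whence $H_b(y)\ge1-\eps^{1/4}$. If $y\ge1/2$, it follows that $z<1\le(1+2\eps^{1/4})H_b(y)$.
\end{proof}

\end{document}
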